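\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Almost spanning $k$-strong orientations of\\ $(2+o(1))k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
The undirected case of a conjecture of Jackson and Thomassen asserts that every $2k$-connected graph has a $k$-strong orientation. We prove an approximate version for graphs of every order. For each $\eps>0$ and all $k\ge k_0(\eps)$, every $(2+\eps)k$-connected graph on $n$ vertices has an orientation and a fixed set of at least $(1-\eps)n$ vertices that stay mutually reachable whenever fewer than $k$ vertices are deleted. The constant $2$ is best possible. The proof needs only weak $(2+\eps)k$-connectivity. Hence Frank's conjectured characterization of the graphs with a $k$-strong orientation, which is false as stated, is also approximately true.
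\end{abstract}

\section{Introduction}

Graphs are finite and simple, and multigraphs are finite and loopless. A digraph is \textbf{$k$-strong} if it has more than $k$ vertices and deleting fewer than $k$ of them always leaves a strongly connected digraph. A \textbf{cut} is an ordered partition $(A,S,B)$ of the vertex set with $A,B\ne\varnothing$. Its \textbf{order} is $|S|$, and an edge \textbf{crosses} it if it joins $A$ to $B$. Its \textbf{value} is $e(A,B)+2|S|$, where $e(A,B)$ counts the crossing edges. A cut of a digraph is \textbf{closed} if no arc goes from $A$ to $B$.

For arc-connectivity, the orientation problem was solved by Robbins~\cite{Robbins} and Nash-Williams~\cite{NW}: a graph has a $k$-arc-strong orientation exactly when it is $2k$-edge-connected. Jackson and Thomassen conjectured that every $2k$-strong digraph has a spanning $k$-strong subdigraph without $2$-cycles. For symmetric digraphs this is the following statement.

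\begin{conjecture}[Jackson and Thomassen~\cite{T89}]\label{conj:JT}
Every $2k$-connected graph has a $k$-strong orientation.
\end{conjecture}

Call a graph with at least two vertices \textbf{weakly $q$-connected} if all its cuts have value at least $q$. Every $q$-connected graph is weakly $q$-connected, and every graph with a $k$-strong orientation is weakly $2k$-connected. Frank proposed that this necessary condition is sufficient.

\begin{conjecture}[Frank~\cite{Frank}]\label{conj:F}
Every weakly $2k$-connected graph has a $k$-strong orientation.
\end{conjecture}

Thomassen~\cite{T15} proved both conjectures for $k=2$, and Durand de Gevigney~\cite{DdG} disproved Conjecture~\ref{conj:F} for every $k\ge3$. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV} showed that connectivity $320k^2$ guarantees a $k$-strong orientation. Bai, Bang-Jensen and Yan~\cite{BBY} lowered this to $(8+o(1))k^2$.

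The conjectured constant has been reached by random methods under additional hypotheses. Bang-Jensen and Wei~\cite{BW} obtained $k$-strong orientations of digraphs satisfying sharp semi-degree or degree-sum conditions. Belgi and Nutov~\cite{BN} proved that a random orientation of a $(2+\eps)k$-connected graph on $n$ vertices is $k$-strong with high probability if $k\ge C_\eps\log n$.

Our main result reaches the conjectured constant with no density assumption and no upper bound on $n$. The price is a small set of exceptional vertices.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $k_0$ such that the following holds for all $k\ge k_0$. Every weakly $(2+\eps)k$-connected graph $G$ on $n$ vertices has an orientation $D$ and a set $W$ of at most $\eps n$ vertices such that, for every $S\subseteq V(G)$ with $|S|<k$, all vertices outside $W\cup S$ lie in one strong component of $D-S$.
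\end{theorem}

\begin{corollary}\label{cor:main}
For $k\ge k_0(\eps)$, the conclusion of Theorem~\ref{thm:main} holds for every $(2+\eps)k$-connected graph.
\end{corollary}

The set $W$ does not depend on $S$, and $S$ may contain any vertices of $G$. Independent random choices cannot give such an orientation. If a very long sequence of cliques has consecutive members joined by matchings of size $3k$, then a random orientation typically has only strong components of order $o(n)$.

The constant $2$ cannot be lowered, even with the exceptional set.

\begin{proposition}\label{prop:sharp}
Let $0<\eps<1/2$ and $q<2(1-\eps)k$. No $q$-regular graph on more than $2k$ vertices satisfies the conclusion of Theorem~\ref{thm:main}.
\end{proposition}

The proof of Theorem~\ref{thm:main} uses an exact orientation theorem for vertices that may not be deleted. Given a set $T$ of \textbf{terminals}, a \textbf{$T$-cut} is a cut $(A,S,B)$ such that $T$ meets $A$ and $B$ and avoids $S$. Rooted orientations in this setting were studied by Kir\'aly and Lau~\cite{KL}.

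\begin{theorem}\label{thm:term}
Let $r\ge1$, and let $T$ be an independent set of vertices of even degree in a multigraph $N$. If every $T$-cut has value at least $2r$, then $N$ has an orientation with no closed $T$-cut of order less than $r$.
\end{theorem}

\medskip
\noindent\textbf{Proof strategy and organization.}
Section~\ref{sec:pre} proves Proposition~\ref{prop:sharp} and develops the tools. Section~\ref{sec:term} proves Theorem~\ref{thm:term} through an analogue of the odd-vertex pairings of Nash-Williams~\cite{NW}.

In Section~\ref{sec:main}, we first orient dense pieces and expanders of $G$. The edges of these pieces that cross a closed cut of order less than $k$ can be covered by $\eps k/10$ vertices, so they behave almost as if they were directed both ways. This produces many vertex sets that no such cut can split. We attach a terminal to each of them and join the terminals by Theorem~\ref{thm:term}, using only $2n$ edges. A counting argument then shows that almost every vertex is well connected to these sets. Section~\ref{sec:rem} explains what remains open.

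\section{Preliminaries}\label{sec:pre}

We write $N_H(X)$ for the set of vertices outside $X$ that have a neighbour in $X$ in the graph $H$. A weakly $q$-connected graph has minimum degree at least $q$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
More than $k$ vertices lie outside $W$. Each of them has outdegree at least $k$, since otherwise we could take $S$ to be its out-neighbourhood. Hence $qn/2\ge(1-\eps)nk$, a contradiction.
\end{proof}

We use the following two theorems.

\begin{theorem}[Mader~\cite{M72}]\label{thm:mader}
Every graph of average degree at least $4t$ has a $t$-connected subgraph.
\end{theorem}

\begin{theorem}[Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}]\label{thm:flow}
For every integer $p\ge1$, every $6p$-edge-connected graph has an orientation carrying a circulation with all values in $[1,1+1/p]$.
\end{theorem}

The next lemma is the usual cleaning argument behind the induced matching theorem of Ruzsa and Szemer\'edi.

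\begin{lemma}\label{lem:reg}
For every $\xi>0$ there is $\beta>0$ such that, for large $m$, one can delete at most $\xi m^2$ edges from any $m$-vertex graph so that the following holds. For all disjoint vertex sets $A,B$, either $e(A,B)\ge\beta m^2$, or some set of at most $\xi m$ vertices meets all edges between $A$ and $B$.
\end{lemma}

\begin{proof}
Take a $\xi'$-regular partition $V_0,V_1,\dots,V_t$ with $\xi'\ll\xi$ and $t\ge1/\xi'$, as given by Szemer\'edi's lemma~\cite{Sz}. Keep only the edges in regular pairs of density at least $\xi/2$. Let $C$ be the union of those sets $A\cap V_i$ and $B\cap V_i$ with $i\ge1$ that have at most $\xi'|V_i|$ vertices. Then $|C|\le\xi m$. If an edge between $A$ and $B$ misses $C$, then the regular pair containing it has at least $\beta m^2$ edges between $A$ and $B$.
\end{proof}

\subsection{Edges in tight cuts}

The following lemma is modelled on Mader's theorem on cycles of critical edges~\cite{M72b}.

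\begin{lemma}\label{lem:tight}
Let $r\ge2$.
\begin{enumerate}
\item[(i)] Suppose that every $T$-cut of a multigraph $N$ has value at least $2r$. Then at most $2|V(N)\sm T|$ edges with both ends outside $T$ cross a $T$-cut of value $2r$.
\item[(ii)] In a weakly $2r$-connected graph on $n$ vertices, at most $2n$ edges with both ends of degree greater than $2r$ cross a cut of value $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we consider only $T$-cuts and call the terminals special. In (ii) we consider all cuts and call every vertex special. A cut of value $2r$ is tight.

In (ii), a tight cut crossed by one of the edges being counted has $|S|<r$ and $|A|,|B|>r$. Indeed, $|A|=1$ is excluded by the degree assumption. If $2\le|A|\le r$, then the value is at least $|A|(2r+1-|A|-|S|)+2|S|>2r$.

For each edge being counted, choose a tight cut that it crosses, with $|A|$ minimum and then $|B|$ maximum. Assign the edge to its end in $A$. Suppose that $vx_1$ and $vx_2$ are assigned to $v$, with cuts $(A_i,S_i,B_i)$. Each side of either cut contains a special vertex outside the middle set of the other. Hence either both $A_1\cap B_2$ and $A_2\cap B_1$ contain special vertices, or both $A_1\cap A_2$ and $B_1\cap B_2$ do.

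In the first case, consider the cuts with sides $(A_1\cap B_2,\,B_1\cup A_2)$ and $(A_2\cap B_1,\,B_2\cup A_1)$. Their orders add up to $|S_1|+|S_2|$, and no edge crosses more of them than of the two original cuts. So both are tight, and every edge crosses equally many. Thus $vx_1$ crosses the second one, which gives $|A_1|\le|A_2\cap B_1|<|A_2|$. Symmetrically $|A_2|<|A_1|$, a contradiction.

In the second case, the same count shows that the cut with sides $(A_1\cap A_2,\,B_1\cup B_2)$ is tight. Both edges cross it, so by our choice the two original cuts are equal.

Therefore all edges assigned to $v$ cross one tight cut. If there were three of them, moving $v$ from $A$ to $S$ would give a cut of the kind considered with value less than $2r$.
\end{proof}

\subsection{Two lemmas on stresses}

Rigidity matroids were brought to bear on Conjecture~\ref{conj:JT} by Jord\'an~\cite{J05} and in~\cite{GJKV}. We use the antisymmetric stresses of Kalai's hyperconnectivity matroid~\cite{Kalai}. Given a vector $p_v$ for each vertex $v$, a \textbf{stress} is a function $\omega$ on ordered pairs of vertices such that
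\[
\omega_{uv}=-\omega_{vu}\qquad\text{and}\qquad\sum_v\omega_{uv}p_v=0\quad\text{for every }u.
\]
It is a stress \textbf{on} a graph if it vanishes on all non-edges.

\begin{lemma}\label{lem:dense}
Let the vertex set of a graph be partitioned into an independent set $L$ and a set $U$. If the graph has more than $(2s-1)|L|+6s|U|$ edges, then some subgraph containing at least $2s$ vertices of $U$ has an $s$-strong orientation.
\end{lemma}

\begin{proof}
Choose distinct reals $t_v$ and put $p_v=(1,t_v,\dots,t_v^{2s-2})$. For a subgraph $F$, let $\nu(F)$ be the dimension of the space of real stresses on $F$, and let $u(F)=|V(F)\cap U|$. Counting equations shows that the whole graph has $\nu>4s|U|$. Choose a minimal subgraph $F$ with
\[
\nu(F)>\max\{0,\ 4s\,u(F)-6s^2\}.
\]
By minimality, $F$ has no isolated vertex and has a stress $\omega$ that is nonzero on every edge. Any $2s-1$ of the vectors $p_v$ are independent, so $F$ has minimum degree at least $2s$. As $L$ is independent, $u(F)\ge2s$.

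Suppose that $F$ has a cut $(A,S,B)$ with $|S|<s$ and no crossing edge. Let $F_1=F[A\cup S]$, let $F_2=F[B\cup S]-E(F[S])$, and put $\sigma=|S\cap L|$. The minimum degree gives $u(F_i)\ge2s-\sigma$, so $u(F_i)+\sigma/2\ge3s/2$. Together with minimality, this gives
\[
\nu(F_i)\le4s\bigl(u(F_i)+\sigma/2\bigr)-6s^2,
\]
whether or not $\nu(F_i)=0$. A stress on $F$ splits into stresses on $F_1$ and $F_2$ once $(2s-1)|S|$ further linear equations hold. Hence
\[
\nu(F)\le\nu(F_1)+\nu(F_2)+2s|S|\le4s\,u(F)+6s|S|-12s^2\le4s\,u(F)-6s^2,
\]
a contradiction. Thus $F$ is $s$-connected.

Direct $uv$ from $u$ to $v$ when $\omega_{uv}>0$. Given $S\subseteq V(F)$ with $|S|<s$, put $q(t)=\prod_{x\in S}(t-t_x)^2$. This polynomial has degree at most $2s-2$. So $\omega_{uv}q(t_u)q(t_v)$ is a circulation on $F-S$, and it is positive on every arc. Since $F-S$ is connected, it is strongly connected.
\end{proof}

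A set $Z$ of vertices of a graph $H$ is \textbf{$r$-inseparable} if $|Z|\ge r$ and $Z$ does not meet both sides of any cut that has order less than $r$ and no crossing edge. The maximal such sets are the $r$-blocks of Carmesin, Diestel, Hamann and Hundertmark~\cite{CDHH}, who showed that average degree $3r$ forces one. We need a local version with $2r$ in place of $3r$.

\begin{lemma}\label{lem:block}
If no vertex of $X\subseteq V(H)$ lies in an $r$-inseparable set, then
\[
\sum_{v\in X}d_H(v)\le2r|X|+r\max\{0,\ |N_H(X)|-r\}.
\]
\end{lemma}

\begin{proof}
This is clear if $|X|<r$, so let $|X|\ge r$. We show that, for every $Y\supseteq X$, at most $r|Y|-\binom{r+1}2$ edges of $H[Y]$ meet $X$. Adding the bounds for $Y=X$ and $Y=X\cup N_H(X)$ then proves the lemma.

Choose generic vectors $p_v\in\mathbb C^r$, and write $\circ$ for the symmetric product. For every antisymmetric $\omega$ on $Y$, the vectors $f_u=\sum_v\omega_{uv}p_v$ satisfy $\sum_uf_u\circ p_u=0$. These are $\binom{r+1}2$ independent linear conditions on $(f_u)_{u\in Y}$. So if the bound fails, there is a nonzero stress on the edges of $H[Y]$ that meet $X$.

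In this proof, a separation is a cut of $H$ of order less than $r$ with no crossing edge. Call a stress proper if it vanishes on every pair lying on opposite sides of some separation. Every stress on $H$ is proper. The support of a stress is the set of vertices in its nonzero pairs. Choose a proper stress $\omega$ whose support $Z$ meets $X$ and is minimal subject to this. Then $|Z|>r$, so $Z$ meets both sides of some separation $(A,S,B)$.

For every vertex set $P$, antisymmetry gives
\begin{equation}\label{eq:moment}
\sum_{u\in P,\ v\notin P}\omega_{uv}\,p_u\circ p_v=0.
\end{equation}
For $x\in S$ put $a_x=\sum_{v\in A}\omega_{xv}p_v$. By~\eqref{eq:moment} with $P=A$, we have $\sum_{x\in S}p_x\circ a_x=0$. The vectors $p_x$ with $x\in S$ are independent. Hence $a_x=\sum_{y\in S}\omega'_{xy}p_y$ for a unique antisymmetric $\omega'$ on $S$, and $\omega'$ is supported in $Z$.

Let $\omega^A$ equal $\omega$ on pairs meeting $A$, equal $-\omega'$ on pairs in $S$, and vanish elsewhere. Then $\omega^A$ and $\omega-\omega^A$ are stresses whose supports are proper subsets of $Z$, and one of these supports meets $X$. We obtain a contradiction once we show that $\omega'_{xy}=0$ whenever $x\in S\cap A'$ and $y\in S\cap B'$ for a separation $(A',S',B')$.

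Work in the quotient $E$ of $\mathbb C^r$ by the span of the $p_v$ with $v\in S\cap S'$, and let $q=\dim E$. Put
\[
X_1=S\cap A',\qquad X_2=S\cap B',\qquad X_3=A\cap S',\qquad X_4=B\cap S'.
\]
Let $U_i\subseteq E$ be spanned by the $p_v$ with $v\in X_i$, and let $n_i=|X_i|$. The $U_i$ are generic subspaces with $n_1+n_2<q$ and $n_3+n_4<q$. It suffices to prove that
\[
Q=\sum_{x\in X_1,\ y\in X_2}\omega'_{xy}\,p_x\circ p_y=\sum_{x\in X_1}p_x\circ a_x
\]
is zero in $\operatorname{Sym}^2E$.

Clearly $Q\in U_1\circ E$ and $Q\in U_2\circ E$. Equation~\eqref{eq:moment} with $P=A\cap A'$ gives $Q\in U_3\circ E$. Put $b_x=\sum_{v\in B}\omega_{xv}p_v$. Since $\omega$ vanishes between $X_1$ and $X_2$, the stress equations at the vertices of $X_1$ give $Q=-\sum_{x\in X_1}p_x\circ b_x$. So~\eqref{eq:moment} with $P=B\cap A'$ gives $Q\in U_4\circ E$.

Regard $Q$ as a symmetric map $E^*\to E$ with image $I$. It maps the annihilator of $U_i$ onto a subspace of $U_i\cap I$ of dimension $\dim I-\dim(U_i\cap I)$. Hence $\dim(U_i\cap I)\ge\frac12\dim I$. As $U_1\cap U_2=U_3\cap U_4=0$, there is an integer $j$ with $\dim I=2j$ and $\dim(U_i\cap I)=j$ for all $i$. The quadruples of subspaces that admit such an $I$ form a set of dimension at most
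\[
2j(q-2j)+\sum_{i=1}^4\bigl(j^2+(n_i-j)(q-n_i)\bigr)=\sum_{i=1}^4n_i(q-n_i)-j\Bigl(2q-\sum_{i=1}^4n_i\Bigr).
\]
For $j>0$ this is less than the dimension of the space of all quadruples. By genericity $j=0$, so $Q=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:term}}\label{sec:term}

\subsection{A pairing lemma}

A \textbf{system} consists of a finite set $U$ of \textbf{nodes}, a set $T\subseteq U$ of terminals, and a finite set of \textbf{legs} partitioned into nonempty sets called \textbf{hubs}. Every leg is attached to a node, and every node has an even number of legs. A hub with one leg is \textbf{trivial}. Every nontrivial hub $h$ has a \textbf{mark} $h^\circ\subseteq h$ such that $|h^\circ|\ge2$ and $h\sm h^\circ$ consists of at most two legs, attached to a common node. Two legs at the same node are \textbf{twins} if they lie in the same hub or both form trivial hubs.

A set $X\subseteq U$ is \textbf{separating} if both $X$ and $\overline X=U\sm X$ meet $T$. Let $h_X$ be the set of legs of $h$ attached to $X$, and put
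\[
g_h(X)=\min\{2,\ |h_X|,\ |h\sm h_X|\},\qquad g(X)=\sum_hg_h(X).
\]
A \textbf{signing} $y$ assigns $\pm1$ to every leg, and we write $y(L)$ for the sum of the signs in a set $L$ of legs. Let $f_h(X)=1$ if $h_X$ has a positive leg and $h\sm h_X$ has a negative leg, and let $f_h(X)=0$ otherwise. Put
\[
\varphi_h(X)=2f_h(X)-y(h_X),\qquad\Phi_y(X)=\sum_h\varphi_h(X).
\]
The following facts are checked directly.
\begin{enumerate}
\item[(F1)] Each $f_h$ is submodular, and hence so is $\Phi_y$. If the signs sum to zero, then $\Phi_y(\overline X)=\Phi_{-y}(X)$.
\item[(F2)] $f_h(X)+f_h(\overline X)\le g_h(X)$.
\item[(F3)] If $h$ contains both signs, then $\varphi_h(X)=1$ when $|h_X|=1$, and $\varphi_h(X)=1-y(h)$ when $|h\sm h_X|=1$.
\item[(F4)] If $|h|\in\{2,4\}$ and $y(h)=0$, then $\varphi_h\le g_h$. Equality holds if $|h|=2$ or $h$ contains twins of opposite signs.
\end{enumerate}

A \textbf{pairing} is a partition of all legs into pairs. A signing \textbf{respects} a set of pairs if the two legs of each pair have opposite signs. If every signing respecting a pairing $M$ takes both values on a set $L$, then $L$ contains a pair of $M$.

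Let $M$ be a pairing and $P$ a set of disjoint pairs of legs. The components of $M\cup P$ are alternating cycles and alternating paths of odd length. Let $M*P$ consist of $P$ and the pairs of ends of these paths. This pairing retains every pair of $M$ that avoids the legs of $P$. Moreover, every signing respecting $M*P$ agrees, outside the legs of $P$, with a signing respecting both $M$ and $P$.

Call a pairing \textbf{good} if $\Phi_y(X)\ge2r$ for every signing $y$ respecting it and every separating set $X$.

\begin{lemma}\label{lem:pair}
If $g(X)\ge2r$ for every separating set $X$, then there is a good pairing that has a pair inside every mark.
\end{lemma}

\begin{proof}
We use induction on $|U|$, then on $|T|$, and then on the number of legs in nontrivial hubs. If $|T|\le1$, choose a pair in each mark and pair the other legs arbitrarily. Now let $|T|\ge2$, and call a separating set $X$ tight if $g(X)=2r$.

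\medskip
\noindent\textbf{Case 1: some tight set $Z$ has $2\le|Z|\le|U|-2$.}
Identify $\overline Z$ to one terminal, keeping all legs, and let $M_1$ be the pairing given by induction. Obtain $M_2$ in the same way by identifying $Z$. If $y$ respects $M_1$ or $M_2$, then (F2) gives
\[
4r\le\Phi_y(Z)+\Phi_y(\overline Z)=2\sum_h\bigl(f_h(Z)+f_h(\overline Z)\bigr)\le2g(Z)=4r.
\]
So $\Phi_y(Z)=\Phi_y(\overline Z)=2r$, and equality holds in (F2) for every hub. In particular, a hub with $g_h(Z)=1$ contains both signs, and a hub with $g_h(Z)=2$ contains both signs in each of $h_Z$ and $h_{\overline Z}$.

Let $L$ consist of the legs of $h_Z$ for all hubs with $g_h(Z)\ne1$, together with all legs of the hubs with $g_h(Z)=1$ and $|h_{\overline Z}|=1$. By (F3), $\Phi_y(Z)=g(Z)-y(L)$, so $y(L)=0$. As this holds for every such $y$, no pair of $M_1$ or $M_2$ has exactly one leg in $L$. Let $M$ consist of the pairs of $M_1$ inside $L$ and the pairs of $M_2$ outside $L$.

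If $g_h(Z)\le1$, then $h$ lies inside $L$ or outside $L$, so its mark contains a pair of $M$. If $g_h(Z)=2$, then both $h_Z$ and $h_{\overline Z}$ contain pairs of $M$, and one of these two sets lies in $h^\circ$.

Let $y$ respect $M$. Choose $y_1$ respecting $M_1$ and $y_2$ respecting $M_2$ that agree with $y$ on $L$ and outside $L$, respectively. For $Y\subseteq Z$, every hub has the same value $\varphi_h(Y)$ under $y$ and $y_1$. This is clear if $h\subseteq L$ or $h_Z=\varnothing$. If $g_h(Z)=2$, it holds because $h_{\overline Z}$ contains a negative leg under both signings. In the remaining case $|h_Z|=1$, and (F3) applies. Thus $\Phi_y(Y)=\Phi_{y_1}(Y)$ for $Y\subseteq Z$, and similarly $\Phi_y(Y)=\Phi_{y_2}(Y)$ for $Y\subseteq\overline Z$.

Consequently $\Phi_y(Z)=\Phi_y(\overline Z)=2r$. Using also $-y$, we get $\Phi_y\ge2r$ on every separating set that contains or is contained in $Z$ or $\overline Z$. Let $X$ be any separating set. After exchanging $Z$ and $\overline Z$ if necessary, both $X\cap Z$ and $X\cup Z$ are separating. By (F1),
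\[
\Phi_y(X)\ge\Phi_y(X\cap Z)+\Phi_y(X\cup Z)-\Phi_y(Z)\ge2r.
\]

\noindent\textbf{Case 2: some leg $\ell$ of a nontrivial hub $h$ can be made into a trivial hub without violating the hypothesis.}
Do so. If $h-\ell$ is nontrivial, mark it by $h^\circ-\ell$ when this set has at least two legs, and by $h-\ell$ otherwise. The pairing $M$ given by induction is good for the original system, since $f_h\ge f_{h-\ell}$. It has the required pairs, except possibly in $h^\circ$ when $\ell\in h^\circ$ and $|h^\circ|=2$. In that situation $|h|\le4$.

If $|h|=2$, use $M*\{h\}$. If $|h|=4$, use $M*\{h^\circ,h\sm h^\circ\}$. Both pairings are good by (F4). If $|h|=3$, then $h-\ell$ is a pair of $M$. By (F3), $\varphi_h$ depends on the signs only through $y(h)$ as long as both signs occur. So we may permute the legs of $h$ in $M$ to make $h^\circ$ a pair.

\medskip
\noindent\textbf{Case 3: neither of the previous cases applies.}
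For every leg $\ell$ of a nontrivial hub $h$, there is now a tight singleton $\{q\}$ such that removing $\ell$ decreases $g_h(\{q\})$. Of the two sets $h_q$ and $h\sm h_q$, the one containing $\ell$ has at most two legs and is no larger than the other. This has two consequences for nontrivial hubs.
\begin{enumerate}
\item[(a)] $|h_u|\le\min\{2,|h\sm h_u|\}$ for every node $u$.
\item[(b)] If $h$ has a leg at a non-terminal, then $|h_q|=|h\sm h_q|\in\{1,2\}$ for some terminal $q=q(h)$.
\end{enumerate}
There is a nontrivial hub, so we may fix a terminal $p$ with $g(\{p\})=2r$.

For each hub $h$ containing twins, choose a node $u$ with $|h_u|=2$, taking $u=p$ if possible. Give $h$ the new mark $h\sm h_u$. Apply induction with terminal set $T-p$ to get a pairing $M_0$. Let $P$ consist of all twin pairs in nontrivial hubs and a maximal set of disjoint twin pairs from trivial hubs. Put $M=M_0*P$.

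Exchanging the signs of twins does not change $\Phi_y$, so $M$ is good for $T-p$. Each new mark contains a pair of $M$: its pair in $M_0$ either survives or meets a twin pair inside the mark. Each replaced mark contains $h_u$ or $h\sm h_u$, so it also contains a pair of $M$.

Let $y$ respect $M$. By (F1), it remains to prove $\Phi_y(X)\ge2r$ when $X\cap T=\{p\}$. Every nontrivial hub has $\varphi_h(X)=g_h(X)$. For the hubs in (b), this is (F4). For the others we have $h_X=h_p$. If $|h_p|=1$, use (F3). If $|h_p|=2$, then $h_p$ is a pair of $M$ and $h\sm h_p$ contains one, so both quantities equal $2$.

For a hub in (b), $g_h(X)$ equals $|h\sm h_X|$ if $q(h)=p$, and equals $|h_X|$ otherwise. Hence
\[
g(X)=2r+\sum_{u\in X-p}\iota(u),
\]
where $\iota(u)$ has one term $\pm1$ for each leg at $u$ in a nontrivial hub. Moreover, $\iota(u)=g(\{p,u\})-2r\ge0$. The number of trivial hubs at $u$ has the parity of $\iota(u)$, and all but at most one of them are paired with each other. So they contribute at least $-\iota(u)$ to $\Phi_y(X)$. By (a), exactly $2r$ legs at $p$ lie in nontrivial hubs. The trivial hubs at $p$ are therefore paired with each other and contribute zero. Thus $\Phi_y(X)\ge2r$.
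\end{proof}

\subsection{From pairings to orientations}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
We may assume that there are no isolated non-terminals. Form a system whose nodes are the terminals and the edges of $N-T$. Each non-terminal $v$ gives a hub, marked by itself if nontrivial, with one leg for each edge $e$ at $v$. This leg is attached to the terminal end of $e$ if there is one, and to $e$ otherwise.

Let $X$ be separating. Put the terminals of $X$ in $A$ and the other terminals in $B$. Put a non-terminal in $S$ if its hub has $g_h(X)=2$. Otherwise put it in $A$ if most of its legs are attached to $X$, and in $B$ if not. Every crossing edge accounts for a leg on the wrong side of its hub. So this $T$-cut has value at most $g(X)$, and $g(X)\ge2r$.

Take $M$ from Lemma~\ref{lem:pair}, and let $\tau$ be a pairing in which paired legs share a node. The union of $M$ and $\tau$ consists of even cycles, so some signing $y$ respects both. The signs at each node sum to zero, and hence $\sum_hf_h(X)\ge r$ for every separating set $X$. Direct an edge towards a non-terminal end when the corresponding leg is positive, and away from it otherwise. This is consistent because $y$ respects $\tau$.

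Given a closed $T$-cut $(A,S,B)$, let $X$ consist of the terminals in $A$ and the edges of $N-T$ with tail in $A$. The hub of a vertex in $A$ has no negative leg outside $X$. The hub of a vertex in $B$ has no positive leg in $X$. Hence $r\le\sum_hf_h(X)\le|S|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that $\eps\le1/2$. Choose constants, from right to left, with
\[
1/k\ll\rho\ll c\ll1/\Delta\ll\delta\ll\eps,
\]
and put $r=\lceil(1+\eps/10)k\rceil$ and $V=V(G)$. We orient $G$ in five steps. Along the way we declare certain sets of at least $r$ vertices to be \textbf{anchors}.

\subsection{Dense pieces and expanders}

\noindent\textbf{Step 1: strong subgraphs.}
Take a maximal family of edge-disjoint subgraphs with $r$-strong orientations, and orient them accordingly. Their vertex sets are anchors. Let $G_1$ be the spanning subgraph formed by the remaining edges. Call a vertex \textbf{high} if its degree in $G_1$ exceeds $\Delta k$, and \textbf{low} otherwise.

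By Lemma~\ref{lem:dense} with $L=\varnothing$, we have $e(G_1)\le6rn$. So there are at most $16n/\Delta$ high vertices. Applying the same lemma to the edges between the high vertices and a set of low vertices gives
\begin{equation}\label{eq:lopsided}
\text{at most $\delta n$ low vertices have $2r+\delta k$ or more high neighbours in $G_1$.}
\end{equation}

\noindent\textbf{Step 2: dense clusters.}
Repeat the following while some set $U_0$ of at most $2k$ low vertices spans at least $ck^2$ unoriented edges. Let $U_1$ be the set of high vertices with at least $\rho k$ unoriented edges to $U_0$. Then $|U_1|\le2\Delta k/\rho$. Consider the graph formed by the unoriented edges inside $U_0$ and between $U_0$ and $U_1$. Apply Lemma~\ref{lem:reg} to it, with $\xi$ so small that at most $\rho^2k^2$ edges are discarded and the covering sets have size at most $\rho^2k$. Call the result $J$.

By Theorem~\ref{thm:mader}, some set $\Gamma\subseteq U_0$ induces a $\lceil ck/10\rceil$-connected subgraph of $J$. The new \textbf{cluster} is the subgraph of $J$ induced by $\Gamma$ and the vertices of $U_1$ with at least $\rho k$ neighbours in $\Gamma$ in $J$. We call $\Gamma$ its \textbf{core}. Orient the cluster so that the following hold.
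\begin{enumerate}
\item[(C1)] If $A,B$ are disjoint sets and no arc of the cluster goes from $A$ to $B$, then some set of at most $\rho^2k$ vertices meets all its edges between $A$ and $B$.
\item[(C2)] Each vertex of the cluster has at least $0.4\rho k$ out-neighbours and $0.4\rho k$ in-neighbours in $\Gamma$. At each vertex of $\Gamma$, each direction is taken by at least a $(1/2-\delta)$ fraction of its edges in the cluster.
\end{enumerate}
A random orientation has these properties with high probability. For (C1), there are $2^{O(k)}$ pairs $A,B$, and each fails with probability $2^{-\Omega(k^2)}$. Property (C2) follows from Chernoff's bound.

Let $H$ be the graph on $V$ formed by the edges of all clusters. Every $r$-inseparable set of $H$ is an anchor. Each low vertex lies in at most $10\Delta/c$ cores, so there are at most $100\Delta n/(c^2k)$ cores. The construction also gives the following.
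\begin{enumerate}
\item[(C3)] At most $2\rho k\max\{m,k\}$ edges of $G_1-E(H)$ join a given core to a given set of $m$ high vertices.
\end{enumerate}

\noindent\textbf{Step 3: expanders.}
Consider the graph formed by the unoriented edges between low vertices. In this graph,
\begin{equation}\label{eq:nodense}
\text{any set of at most $2k$ vertices spans fewer than $ck^2$ edges.}
\end{equation}
Put $p=\lceil1/\delta\rceil$. As long as possible, apply one of the following operations to a component $K$ that has an edge.
\begin{itemize}
\item Discard the edges at a vertex of degree less than $\delta^2k/2$.
\item Discard an edge cut of $K$ with fewer than $6p$ edges.
\item Discard the edges leaving a set $A\subseteq V(K)$, if $\delta^3k\le|A|\le|V(K)|/2$ and there are at most $c^{1/3}k^{3/2}|A|^{1/2}$ of them.
\end{itemize}
The first two operations discard at most $\delta^2kn/2+6pn$ edges. Charge the third equally to the vertices of $A$. The sizes of the successive sets $A$ containing a given vertex at least halve each time, so its total charge is at most $4c^{1/3}\delta^{-3/2}k$. In all, at most $\delta^2kn$ edges are discarded, and they stay unoriented for now.

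The remaining components with an edge are called \textbf{expanders}. By~\eqref{eq:nodense} and the minimum degree, each has more than $2k$ vertices, and its vertex set is an anchor. Orient each expander by Theorem~\ref{thm:flow}. At each of its vertices, each direction is then taken by at least a $(1/2-\delta)$ fraction of its edges.

\begin{lemma}\label{lem:cover}
Let $(A,S,B)$ be a cut with $|S|<k$ such that no arc of a cluster or an expander goes from $A$ to $B$. Then there is $S'\supseteq S$ with $|S'|<r$ such that no edge of $H$ joins $A\sm S'$ to $B\sm S'$, and no expander meets both of these sets.
\end{lemma}

\begin{proof}
Consider a cluster with a crossing edge. Let $\Gamma$ be its core, and let $C$ be the set given by (C1). Suppose that $|S\cap\Gamma|<\rho k/3$. Then $\Gamma\sm(S\cup C)$ is connected in the cluster and spans no crossing edge of it. So it avoids $A$ or $B$, say $A$. A vertex of the cluster in $A$ now has all its out-neighbours in $\Gamma$ inside $S\cup C$, contrary to (C2). The case of $B$ is symmetric. Thus at most $30\Delta/(c\rho)$ clusters have a crossing edge. Add their sets $C$ to $S$. This adds at most $30\Delta\rho k/c\le\delta k$ vertices.

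Now consider an expander $K$ meeting both sides, and restrict $A,S,B$ to $K$. By symmetry, let $|A|\le|B|$. The circulation leaves $A$ only through $S$, so $e_K(A,B)\le2e_K(A,S)$. If $|A|\ge\delta^3k$, then the maximum degree and~\eqref{eq:nodense} show that the number of edges of $K$ leaving $A$ is at most
\[
3e_K(A,S)\le3\min\{\Delta k^2,\ 2ck|A|/\delta^3\}\le3(2c\Delta/\delta^3)^{1/2}k^{3/2}|A|^{1/2}\le c^{1/3}k^{3/2}|A|^{1/2}.
\]
This contradicts the end of Step 3, so $|A|<\delta^3k$. A vertex of $A$ has at least $\delta^2k/6$ out-neighbours in $K$, and hence $K$ contains at least $\delta^2k/7$ vertices of $S$. The expanders are disjoint, so at most $7/\delta^2$ of them meet both sides. Adding their smaller sides gives a set $S'$ with $|S'|<k+8\delta k\le r$.
\end{proof}

\subsection{High vertices and the remaining edges}

\noindent\textbf{Step 4: anchors of high vertices.}
Let $E^*$ be the set of edges of $G_1-E(H)$ with one low end and one high end. Choose $E_0\subseteq E^*$ with the following properties.
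\begin{enumerate}
\item[(R1)] All but $n/\Delta$ low vertices have degree at least $(2+0.7\eps)k$ in $G-E_0$.
\item[(R2)] For every set $U$ of high vertices, all but $\delta n/4$ of the low vertices with at least $\delta k$ edges of $E^*$ to $U$ have at least $2\delta^2k$ edges of $E_0$ to $U$.
\end{enumerate}
To find $E_0$, include each edge independently with probability $\eps/10$. Property (R1) is likely by the inequalities of Chernoff and Markov. The edge sets at different low vertices are disjoint, so (R2) fails with probability at most $4^n\exp(-\eps\delta^2kn/320)$.

Choose a minimal set $E_1\subseteq E_0$ such that, with $R=E_0\sm E_1$, the graph $G_2=G-R$ is weakly $2r$-connected. Every edge of $E_1$ crosses a cut of value $2r$ in $G_2$. By (R1), at most $17n/\Delta$ vertices have degree $2r$ in $G_2$. So Lemma~\ref{lem:tight}(ii) gives $|E_1|\le2n+2r\cdot17n/\Delta\le60kn/\Delta$.

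Take a maximal family of disjoint sets $Z$ of at least $r$ high vertices, each with an orientation of the edges of $R$ at $Z$ that has the following property.
\begin{enumerate}
\item[($*$)] If a cut $(A,S,B)$ of order less than $r$ is crossed by no edge of $H$, and none of these arcs goes from $A$ to $B$, then $Z$ does not meet both $A$ and $B$.
\end{enumerate}
These sets are anchors, and we use the chosen orientations. Orient the rest of $R$ arbitrarily. Let $U$ be the set of high vertices in no member of this family. Let $V_2$ be the set of low vertices with at least $\delta k$ low neighbours in $H$.

\begin{lemma}\label{lem:high}
Fewer than $\delta n$ vertices of $V_2$ have $\delta k$ or more edges of $E^*$ to $U$.
\end{lemma}

\begin{proof}
Suppose otherwise. By (R2) and the bound on $|E_1|$, there is a set $Y\subseteq V_2$ with $|Y|\ge\delta n/2$ whose vertices each have at least $\delta^2k$ edges of $R$ to $U$.

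Put $\mu=\lceil8\Delta/\delta^2\rceil$. We choose stars in $H$, each with a low centre and $\mu$ leaves in $Y$. Different stars have different centres and disjoint sets of leaves. For each leaf we select $\lceil\delta^2k/2\rceil$ edges of $R$ to $U$, in such a way that the edges selected for one star have distinct ends in $U$.

We claim that this can be continued until at least $\delta n/4$ leaves have been used. Before that point, at least $\delta n/4$ vertices of $Y$ are not yet leaves, and each has $\delta k$ low neighbours in $H$. The centres already used meet at most $(n/\mu)\Delta k\le\delta^2kn/8$ edges of $H$. So some low vertex $w$ that is not yet a centre has at least $\delta^2k/8$ neighbours in $H$ among the unused vertices of $Y$. At least $c\delta^2k/(80\Delta)$ of them lie in a single core.

Choose the leaves for $w$ one at a time from this core. At most $\mu k$ vertices of $U$ have been selected for the star so far. By (C3), at most $6\rho\mu k/\delta^2$ vertices of the core have $\delta^2k/3$ or more edges of $R$ to them. So a suitable new leaf always exists, which proves the claim.

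Form a bipartite graph between the stars and $U$, using the selected edges. It has at least $\delta^3kn/8$ edges, at most $n/\mu$ stars, and $|U|\le16n/\Delta$. By Lemma~\ref{lem:dense}, it has a subgraph with a $2r$-strong orientation containing a set $Z\subseteq U$ with $|Z|\ge4r$. Orient the corresponding edges of $R$ in the same way.

Consider a cut as in ($*$). Delete from this subgraph the vertices of $S$ and the stars meeting $S$. Every low vertex lies in at most two stars, so fewer than $2r$ vertices are deleted, and the rest is strongly connected. Each remaining star lies in $A$ or in $B$, and no arc goes from $A$ to $B$. Hence $Z\sm S$ lies on one side. Thus $Z$ satisfies ($*$), contrary to the maximality of the family.
\end{proof}

\noindent\textbf{Step 5: the remaining edges.}
Call the edges that are still unoriented \textbf{ordinary}. They all belong to $G_2$. Let $Z^*$ be the union of the anchors. For each anchor $Z$, add to $G_2$ a new terminal joined to every vertex of $Z$ by two parallel edges, and let $T$ be the set of these terminals.

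Every $T$-cut has value at least $2r$. If both sides meet $V$, this holds because $G_2$ is weakly $2r$-connected. Otherwise one side consists of terminals, and each vertex of the anchor of such a terminal contributes $2$ to the value.

Let $F$ be a minimal subset of $E(G_2)$ that, together with the edges at the terminals, retains this property. Lemma~\ref{lem:tight}(i) gives $|F|\le2n$. Apply Theorem~\ref{thm:term} to this multigraph, and give the ordinary edges of $F$ the resulting directions. The other edges of $F$ keep their earlier directions.

Split the ordinary edges outside $F$ into two classes: those between $Z^*$ and $V\sm Z^*$, and the rest. Using Euler tours, orient each class so that its indegree and outdegree differ by at most one at each vertex. This completes the orientation $D$.

For $X\subseteq V$, let $\partial X$ be the set of vertices outside $X$ that are neighbours of $X$ in $H$ or heads of ordinary arcs from $X$. An \textbf{out-trap} is a set $X\subseteq V\sm Z^*$ with $|\partial X|<r$. An \textbf{in-trap} is defined in the same way with all arcs reversed.

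\begin{lemma}\label{lem:trap}
For every closed cut $(A,S,B)$ of $D$ with $|S|<k$, there is $S'\supseteq S$ with $|S'|<r$ such that $A\sm S'$ is an out-trap or $B\sm S'$ is an in-trap.
\end{lemma}

\begin{proof}
Take $S'$ from Lemma~\ref{lem:cover}. No anchor meets both $A\sm S'$ and $B\sm S'$. For the four kinds of anchor, this follows from $r$-strong connectivity, inseparability in $H$, Lemma~\ref{lem:cover} and ($*$), respectively. In particular, only ordinary edges of $F$ can join these two sets.

No anchor lies inside $S'$, so we can put each terminal on the side that its anchor meets. If both sides received a terminal, the orientation given by Theorem~\ref{thm:term} would have a closed $T$-cut of order less than $r$. Hence one of $A\sm S'$ and $B\sm S'$ avoids $Z^*$, and that set is the required trap.
\end{proof}

\subsection{Counting the exceptional vertices}

Let $Q$ consist of the following vertices:
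\begin{itemize}
\item the high vertices;
\item the exceptional vertices in~\eqref{eq:lopsided}, (R1) and Lemma~\ref{lem:high};
\item the vertices incident with at least $\delta k$ ordinary edges that lie in $F$ or have two low ends.
\end{itemize}
Then $|Q|\le6\delta n$.

Let $v\notin Q\cup Z^*$. All its edges lie in $G_1$, and it is in no expander. By~\eqref{eq:lopsided} it has at least $0.7\eps k$ low neighbours, and fewer than $\delta k$ of the edges to them are ordinary. So $v\in V_2$. Every high vertex outside $Z^*$ lies in $U$, and therefore
\begin{equation}\label{eq:feword}
v\text{ has fewer than $2\delta k$ ordinary edges to }V\sm Z^*.
\end{equation}

\begin{lemma}\label{lem:count}
There is a union $X^*$ of out-traps such that every out-trap has fewer than $\eps k/100$ vertices outside $X^*$, and $|X^*|+|N_H(X^*)|\le C\delta n$. Here $C$ depends only on $\eps$.
\end{lemma}

\begin{proof}
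Let $Y$ be the set of vertices outside $Q\cup Z^*$ with at least $\delta k$ ordinary arcs to high vertices of $Z^*$. Let $v\notin Q\cup Z^*\cup Y$. It has fewer than $2\delta k$ ordinary arcs to $Z^*$. By the balance in Step 5 and~\eqref{eq:feword}, it has at most $8\delta k$ ordinary edges in all. Thus (R1) gives
\begin{equation}\label{eq:Hdeg}
d_H(v)\ge2r+0.3\eps k\qquad\text{for all }v\notin Q\cup Z^*\cup Y.
\end{equation}

Call a core rich if it contains at least $c^3k$ vertices of $Y$. Let $Y'$ be the set of vertices of $Y$ in rich cores. Every vertex of $Y$ lies in some core, so $|Y\sm Y'|\le100\Delta cn\le\delta n$. Put $Q'=Q\cup(Y\sm Y')$, so that $|Q'|\le7\delta n$.

We claim that every out-trap $X$ satisfies
\begin{equation}\label{eq:Y}
|X\cap Y'|\le\delta^2k.
\end{equation}
Each vertex of $X\cap Y$ has at least $\delta k$ ordinary arcs to high vertices of $\partial X$. By (C3), each core therefore contains at most $3\rho k/\delta$ vertices of $X\cap Y$. Suppose that a rich core $\Gamma$ meets $X$ and has fewer than $c^3k/2$ vertices in $\partial X$. Then $\Gamma\sm\partial X$ is connected in $H$, so it lies in $X$. It contains at least $c^3k/2$ vertices of $Y$, a contradiction. Hence at most $30\Delta/c^4$ rich cores meet $X$, and~\eqref{eq:Y} follows.

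Put $\lambda=\eps/100$. Choose out-traps greedily as long as each adds at least $k/\lambda$ new vertices, and let $X_0$ be their union. At most $\lambda|X_0|/k$ traps are chosen. So $|N_H(X_0)|\le1.1\lambda|X_0|$, and $|X_0\cap Y'|\le\delta|X_0|$ by~\eqref{eq:Y}. Lemma~\ref{lem:block} and~\eqref{eq:Hdeg} give
\[
(2r+0.3\eps k)\bigl((1-\delta)|X_0|-|Q'|\bigr)\le(2r+0.02\eps k)|X_0|.
\]
Hence $|X_0|\le|Q'|/\lambda$. Every out-trap has fewer than $k/\lambda$ vertices outside $X_0$.

Suppose that a union $X_t\supseteq X_0$ of out-traps has been defined, and put $Q_t=Q'\cup N_H(X_t)$. Let $X$ be an out-trap such that $X'=X\sm X_t$ has at least $\lambda k$ vertices. In $H-X_t$, the set $X'$ has fewer than $r$ neighbours, and its vertices outside $Q_t\cup Y'$ still satisfy~\eqref{eq:Hdeg}. Applying Lemma~\ref{lem:block} in this graph gives
\[
(2r+0.3\eps k)\bigl(|X'|-|X'\cap Q_t|-\delta^2k\bigr)\le2r|X'|.
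\]
Therefore $|X'\cap Q_t|\ge\lambda|X'|\ge\lambda^2k$.

Obtain $X_{t+1}$ from $X_t$ by adding out-traps greedily as long as each covers at least $\lambda^2k/2$ new vertices of $Q_t$. At most $2|Q_t|/(\lambda^2k)$ traps are added. Each contributes fewer than $k/\lambda$ vertices and fewer than $r$ neighbours. So $|X_t|+|Q_t|$ grows by a factor bounded in terms of $\eps$.

For every out-trap $X$ with $|X\sm X_t|\ge\lambda k$, this round decreases the number of its uncovered vertices by at least $\lambda^2k/2$. We may therefore take $X^*=X_t$ with $t=\lceil2/\lambda^3\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X^*$ from Lemma~\ref{lem:count}. Let $E^+$ consist of the edges of $H$ meeting $X^*$ and the ordinary edges between $X^*$ and $Z^*$.

By Lemma~\ref{lem:block}, there are at most $2rC\delta n$ edges of the first kind. A vertex of $X^*$ lies in an out-trap, so it has fewer than $r$ ordinary arcs to $Z^*$. By the balance in Step 5, it has at most $2r$ ordinary edges to $Z^*$ outside $F$. Hence $|E^+|\le4rC\delta n+2n$.

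Let $W^+$ consist of $Q$ and the vertices incident with at least $\eps k/10$ edges of $E^+$. Since $1/k\ll\delta\ll\eps$, we have $|W^+|\le\eps n/2$. Define $W^-$ in the same way using in-traps, and put $W=W^+\cup W^-$.

Suppose that the conclusion fails. Then $D$ has a closed cut $(A,S,B)$ with $|S|<k$ in which both $A$ and $B$ contain a vertex outside $W$. By Lemma~\ref{lem:trap} and symmetry, we may assume that $A\sm S'$ is an out-trap, where $S\subseteq S'$ and $|S'|<r$. Choose $u\in A\sm W$.

If $u$ belonged to an anchor $Z$ from Step 1, then $Z\subseteq A\cup S$ by $r$-strong connectivity. So $Z$ would meet the trap $A\sm S'$, which is impossible. Hence all edges at $u$ lie in $G_1$.

As $u\notin Q$, it has degree at least $(2+0.7\eps)k$ in $G_2$, and fewer than $\delta k$ of its ordinary edges lie in $F$. Its other edges in $G_2$ are nearly balanced by Steps 2, 3 and 5. So its outdegree in the orientation of $G_2$ is at least
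\[
(1/2-\delta)(2+0.7\eps-\delta)k-1\ge r+0.2\eps k.
\]
All its out-neighbours lie in $A\cup S$. At least $0.2\eps k$ of those in $G_2$ therefore lie in the trap $A\sm S'$, and at least $0.19\eps k$ lie in $X^*$.

Since $X^*$ avoids $Z^*$, each of the corresponding edges is ordinary or belongs to $H$. If $u\in Z^*$, they all belong to $E^+$. Otherwise, by~\eqref{eq:feword}, all but $2\delta k$ of them do. In both cases $u\in W^+$, a contradiction.
\end{proof}

\section{Remarks}\label{sec:rem}

\noindent\textbf{The exceptional set.}
Theorem~\ref{thm:main} does not prove Conjecture~\ref{conj:JT}, and it gives no bound on the connectivity needed for a $k$-strong orientation of the whole graph. One obstacle lies in Step 5. Theorem~\ref{thm:term} gives no lower bound on the indegree or outdegree of a non-terminal, so we have no control over a vertex whose edges lie mostly in $F$. There are only $O(n/k)$ such vertices, but we do not know how to balance their degrees. It would be interesting to decide whether one can take $W=\varnothing$ in Corollary~\ref{cor:main}, or even in Theorem~\ref{thm:main}. By~\cite{DdG}, one cannot take both $W=\varnothing$ and $\eps=0$ in the latter.

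\medskip
\noindent\textbf{General digraphs.}
The proof concerns the symmetric case of the Jackson--Thomassen conjecture. Symmetry is used in Lemma~\ref{lem:pair}, where a tight set is tight in both directions, and in the circulations of Step 3. We do not know whether Corollary~\ref{cor:main} extends to all $(2+\eps)k$-strong digraphs.

\medskip
\noindent\textbf{AI Declaration.}
The results and text of this paper were produced by an AI model. The proofs have not been independently refereed.

\end{document}
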